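\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kt}{k_{\mathrm{tor}}}
\newcommand{\kab}{k^{\mathrm{ab}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\title[Torsion anomalous varieties in CM abelian varieties]
{On torsion anomalous varieties of relative codimension one in CM abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Checcoli and Viada proved an effective case of the Torsion Anomalous Conjecture in CM abelian varieties, namely relative codimension one. We give a simpler proof of their theorem, with all of its bounds. The sharp Bogomolov and relative Lehmer theorems on which their argument rests are replaced by one discriminant inequality for divisors, proved here. The bounds for points, translates and non translates then come from a single computation.
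\end{abstract}
\maketitle

\section{Introduction}

Let $A\subseteq\mathbb{P}^m$ be an abelian variety over a number field $k$, embedded by a symmetric line bundle $L$, and let $V\subsetneq A$ be an irreducible subvariety. Subvarieties are always taken over $\overline{\Q}$.

\begin{defi}
A \emph{translate} is a coset of an abelian subvariety of $A$. It is a \emph{torsion coset} if it contains a torsion point. We call $V$ \emph{weak-transverse} if $A$ is the only torsion coset containing it.
\end{defi}

One expects $V$ to meet a torsion coset in the dimension predicted by linear algebra. Bombieri, Masser and Zannier \cite{BMZ} proposed to study the exceptions.

\begin{defi}
An irreducible variety $Y$ is \emph{$V$-torsion anomalous} if, for some torsion coset $B+\zeta$, it is a component of $V\cap(B+\zeta)$ and
\[\dim B-\dim Y<\codim V.\]
The smallest such coset is called \emph{minimal} for $Y$, and for this coset $\dim B-\dim Y$ is the \emph{relative codimension} of $Y$. The word \emph{maximal} refers to inclusion among $V$-torsion anomalous varieties.
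\end{defi}

\begin{con}[Torsion Anomalous Conjecture]
The maximal $V$-torsion anomalous varieties form a finite set.
\end{con}

Habegger and Pila \cite{HP} proved the conjecture for curves. Checcoli, Veneziano and Viada \cite{TAI} treated relative codimension one effectively in products of CM elliptic curves, and Hubschmid and Viada \cite{HV} treated $V$ of codimension two in a power of any elliptic curve. A recent preprint \cite{OA} presents a proof of the whole conjecture by Vojta's method, but gives no effective bound; we do not use it.

From now on $A$ has CM, and its simple factors have dimension at most $g$. We write $\kt$ for the field generated over $k$ by the torsion of $A$, and $h$ for the normalised height, which on points is the N\'eron--Tate height $\hat h$. Constants implied by $\ll$ and $O(\cdot)$ are effective and depend only on $A$, with its embedding and ground field, and on any subscript. Our aim is a new proof of \cite[Theorem 1.4]{CV}.

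\begin{thm}[Checcoli, Viada]\label{main}
Let $V$ be weak-transverse with $\codim V>g$. Then the set of maximal $V$-torsion anomalous varieties of relative codimension one is finite. Let $Y$ belong to this set, let $B+\zeta$ be minimal for $Y$, and put
\[r=\codim B,\qquad M=h(V)+\deg V,\qquad \kappa=[\kt(V):\kt].\]
The following bounds hold for every $\eta>0$.
\begin{enumerate}
\item If $Y$ is not a translate,
\[\deg B\ll_\eta M^{r+\eta},\qquad h(Y)\ll_\eta M^{r+\eta},\qquad
\deg Y\ll_\eta (\deg V)M^{r-1+\eta}.\]
\item If $Y$ is a point,
\begin{gather*}
\deg B\ll_\eta(\kappa M)^{r+\eta},\qquad \hat h(Y)\ll_\eta M^{r+\eta}\kappa^{r-1+\eta},\\
{[\kt(Y):\kt]}\ll_\eta(\deg V)\kappa^{r+\eta}M^{r-1+\eta}.
\end{gather*}
\item If $Y$ is a translate of positive dimension,
\begin{gather*}
\deg B\ll_\eta(\kappa M)^{r+\eta},\qquad h(Y)\ll_\eta M^{r+\eta}\kappa^{r-1+\eta},\\
\deg Y\ll_\eta(\deg V)(\kappa M)^{r-1+\eta}.
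\end{gather*}
\end{enumerate}
For each $B$, the number of points $\zeta$ that occur, taken modulo $B$, has an effective bound depending only on $\deg V$, $\deg B$ and $A$.
\end{thm}

To our knowledge, the only earlier proof of these bounds is that of \cite{CV}. It has three cases and rests on two deep theorems from transcendence theory: Galateau's Bogomolov bound \cite{Ga}, in the functorial form of \cite{CVV}, and Carrizosa's relative Lehmer bound \cite{Ca}. It also needs Zhang's inequality and a lemma of Philippon and Bertrand on essential minima. We use none of these. From \cite{TAI,CV} we keep the way $h(Y)$ is bounded from above, by intersecting $V$ with a coset slightly larger than $B+\zeta$. For the lower bound we exploit the fact that $Y-\zeta$ is a \emph{divisor} on $B$, and prove directly what is needed.

\begin{thm}\label{lower}
Let $Y$ be an irreducible divisor on an abelian subvariety $B$ of $A$, and suppose that $Y$ is not a torsion coset.
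\begin{enumerate}[\upshape(i)]
\item If $Y$ is not a translate, then $h(Y)\gg\deg B\,\bigl(\log(2\deg B\deg Y)\bigr)^{-8}$.
\item If $Y$ is a translate and $d=[\kt(Y):\kt]$, then $d\,h(Y)\gg\deg B\,(\log 2d)^{-8}$.
\end{enumerate}
\end{thm}

Divisors are easy for two reasons. First, $h(Y)/\deg B$ is a Mahler measure, unchanged by pull-back (Lemma \ref{mahler}), so that the varying $B$ can be replaced by a fixed variety. Second, divisors of small height cannot satisfy many congruences with one another (Proposition \ref{disc}). Both parts of Theorem \ref{lower} follow from this, with no auxiliary function, Siegel lemma or zero estimate.

In Section \ref{sec:count} we count the varieties $Y$ with a given $B$. As in \cite{CV}, this uses an induction and the quantitative Manin--Mumford theorem, but adding a curve to $V$ lets us dispense with quotients, fibre dimensions and changes of ambient variety. Section \ref{sec:main} deduces Theorem \ref{main} from Theorem \ref{lower}, which is proved in Sections \ref{sec:disc}--\ref{sec:tr}.

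The latter proof draws on known ideas. Proposition \ref{disc} is a weighted, higher dimensional analogue of Mahler's discriminant inequality, and its archimedean part follows Elkies' heat kernel argument \cite[Chapter VI]{La}. Weights and Frobenius congruences come from Dobrowolski \cite{Do} and Cantor--Straus \cite{CS}, and Winckler \cite{Wi} has used arithmetic intersections to prove Laurent's elliptic version of Dobrowolski's theorem. Translation by $p$-adically small torsion points comes from Amoroso--David \cite{AD} and Galateau \cite{Ga}. The treatment of ramification follows Amoroso--Zannier \cite{AZ}, Baker \cite{Ba} and Ratazzi \cite{Ra}. Up to the power of the logarithm, the statements of Propositions \ref{bog} and \ref{leh} are known from \cite{Ga} and \cite{Ra}; a reader willing to quote them can omit their proofs and all of Section \ref{sec:disc}.

\section{Preliminaries}

\subsection{Degrees and subgroups}\label{sec:deg}

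Passing to a finite extension $k'$ of $k$ changes each degree $[\kt(X):\kt]$ by a factor of at most $[k':k]$. So we assume that $L$ and all endomorphisms of $A$, hence all abelian subvarieties, are defined over $k$. By \cite{ST} we may also assume that $A$ has good reduction everywhere.

Write $A(\C)=\C^n/\Lambda$, in coordinates in which the Riemann form of $L$ is the standard hermitian form. An abelian subvariety $B=T_B/\Lambda_B$ has degree $(\dim B)!\vol(\Lambda_B)$, where $\vol$ denotes the covolume. In particular, only finitely many $B$ have degree below a given bound. The Riemann form $H_D$ of an effective divisor $D$ on $B$ satisfies
\begin{equation}\label{trace}
\tr H_D=\dim B\cdot\deg D/\deg B.
\end{equation}

Let $R$ be the centre of $\End A$. Then $R\otimes\Q$ is a product of CM fields $F_i$ of degrees $2g_i\le 2g$. Abelian subvarieties are images of endomorphisms, so they are stable under $R$. Conversely, every $R$-stable subspace of $\Lambda\otimes\Q$ comes from an abelian subvariety, because the complex structure is given by an element of $R\otimes\mathbb{R}$.

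\begin{lem}\label{minkowski}
An abelian subvariety $B$ of codimension $r\ge1$ lies in an abelian subvariety $B'$ with $\dim B'\le\dim B+g$ and $\deg B'\ll(\deg B)^{1-1/r}$.
\end{lem}

\begin{proof}
The projection of $\Lambda$ to $T_B^\perp$ is a lattice of rank $2r$ and covolume $\ll1/\deg B$. Minkowski's first theorem gives $\lambda\in\Lambda\setminus T_B$ at distance $\ll(\deg B)^{-1/(2r)}$ from $T_B$. Choose $i$ with $F_i\lambda\not\subseteq T_B$, and let $B'$ correspond to $(\Lambda_B\otimes\Q)\oplus F_i\lambda$. Let $\rho_1,\dots,\rho_{2g_i}\in R$ be a $\Q$-basis of $F_i$, fixed in advance. Each $\rho_j$ preserves $T_B$, so $\rho_j\lambda$ is also at distance $\ll(\deg B)^{-1/(2r)}$ from $T_B$. These vectors and $\Lambda_B$ generate a subgroup of finite index in $\Lambda_{B'}$. Hence $\vol(\Lambda_{B'})\ll(\deg B)^{1-g_i/r}$.
\end{proof}

\subsection{Heights of divisors}\label{sec:heights}

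We use the basic formalism of arithmetic intersections \cite{BGS}. We work on the abelian scheme $\mathcal A$ extending $A$ over the integers $\mathcal O_K$ of a sufficiently large number field $K\supseteq k$, and divide all arithmetic degrees by $[K:\Q]$. Calligraphic letters denote closures in $\mathcal A$.

Let $\bar L$ be the hermitian extension of $L$ whose curvature $\omega$ is translation invariant and whose restriction to the zero section is trivial. It is nef, and the normalised height of a subvariety $X$ is $h(X)=(\bar L^{\dim X+1}\mid\mathcal X)$; we extend it additively to divisors. This height is non-negative, vanishes on torsion cosets, and is invariant under translation by torsion points and under conjugation over $k$. It differs from the projective height by $O(\deg X)$. See \cite[part I]{Ph}.

Let $D$ be an effective divisor on $A$ and $s_D$ the canonical section of $\mathcal O(\mathcal D)$. At each embedding $\iota\colon K\to\C$, give this bundle the metric with invariant curvature for which
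\[u_D=\log\|s_D\|\]
has mean zero. Call the resulting hermitian bundle $\bar D$. Both $u_D$ and $\bar D$ are additive in $D$. Since $u_D$ has mean zero, intersecting $\bar D$ with bundles of invariant curvature is the same as restricting them to $\mathcal D$. In particular $h(D)=\bar L^n\cdot\bar D$. For a non-zero ideal $\fa\subseteq\mathcal O_K$ and a function $f$ on the complex points, put
\[\delta(\fa)=\frac{\log \mathrm N\fa}{[K:\Q]},\qquad
\int_Df=\frac1{[K:\Q]}\sum_\iota\int_{D_\iota(\C)}f\,\omega^{n-1}.\]
Let $P$ be an irreducible divisor and $s$ a non-zero section of $\mathcal O(\mathcal D)|_{\mathcal P}$ which vanishes modulo $\fa$. Then
\begin{equation}\label{liouville}
\bar L^{n-1}\cdot\bar D\cdot\bar P=(\bar L^{n-1}\mid\operatorname{div}s)-\int_P\log\|s\|
\ \ge\ \delta(\fa)\deg P-\int_P\log\|s\|.
\end{equation}
Indeed, $\operatorname{div}s$ is the vertical divisor cut on $\mathcal P$ by $\fa$ plus an effective cycle, and $\bar L$ is nef.

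Formulae of the following Mahler measure type are known; compare \cite{JLS}.

\begin{lem}\label{mahler}
Let $\phi\colon A_1\to A_2$ be a surjective homomorphism of abelian varieties with good reduction everywhere, each equipped with an arbitrary symmetric ample line bundle. For every effective divisor $D$ on $A_2$,
\[h(\phi^*D)/\deg A_1=h(D)/\deg A_2.\]
\end{lem}

\begin{proof}
In the notation above, write $\bar D$ as the sum of the constant bundle $0^*\bar D$ and a bundle $\bar N$ which is trivial along the zero section. The theorem of the cube gives $[2]^*\bar N=3\bar N+[-1]^*\bar N$, while $[2]^*\bar L=4\bar L$ and $[-1]^*\bar L=\bar L$. By the projection formula, $4^n\bar L^n\cdot\bar N=4^{n+1}\bar L^n\cdot\bar N$. Thus $\bar L^n\cdot\bar N=0$, that is,
\[h(D)/\deg A=\widehat{\deg}(0^*\bar D).\]
It remains to see that $\phi^*\bar D=\overline{\phi^*D}$. The extension of $\phi$ to the abelian schemes is surjective on every fibre, so $\phi^*\mathcal D$ has no vertical component. Also $u_D\circ\phi$ has mean zero, since $\phi$ preserves Haar measure.
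\end{proof}

\subsection{Torsion anomalous varieties}

Maximality enters only through the following remark.

\begin{lem}\label{maximal}
Let $Y$ be a maximal $V$-torsion anomalous variety and let $X$ be irreducible with $Y\subsetneq X\subseteq V$. Then every torsion coset $T\supseteq X$ has $\dim T-\dim X\ge\codim V$.
\end{lem}

\begin{proof}
Otherwise a component of $V\cap T$ through $X$ is $V$-torsion anomalous and strictly contains $Y$.
\end{proof}

\subsection{Main ingredients}

Besides the above and Chebotarev's theorem for the fixed field $k$, we quote four results.

\begin{thm}[B\'ezout and Arithmetic B\'ezout {\cite[part III]{Ph}}]\label{bezout}
Let $T$ be a torsion coset and let $Z_i$ be the components of $V\cap T$. Then
\[\sum\deg Z_i\le\deg V\deg T,\qquad\sum h(Z_i)\ll(h(V)+\deg V)\deg T.\]
\end{thm}

\begin{thm}[Hodge index; Faltings, Hriljac, Moriwaki, see {\cite[Theorem 1.3]{YZ}}]
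If $\bar N$ is a hermitian line bundle on $\mathcal A$ with $L^{n-1}\cdot N=0$ on $A$, then $\bar L^{n-1}\cdot\bar N^2\le0$.
\end{thm}

Taking $\bar N=(\deg A)\bar F-(\deg F)\bar L$ and using $\bar L^{n+1}=h(A)=0$, we get for every effective divisor $F$
\begin{equation}\label{hodge}
\bar L^{n-1}\cdot\bar F^2\le2h(F)\deg F/\deg A.
\end{equation}

\begin{thm}[Quantitative Manin--Mumford]\label{MM}
Let $W\subseteq A$ be irreducible. The Zariski closure of the torsion points of $W$ is a finite union of torsion cosets, whose number and degrees are effectively bounded in terms of $\deg W$ and $A$.
\end{thm}

The number is bounded in \cite[Th\'eor\`eme 1.2]{Re}. The components are maximal translates in $W$, whose degrees are bounded by \cite[Lemma 2]{BZ}. This theorem plays no part in the bounds (1)--(3).

Call an odd prime $p$ \emph{good} if it splits completely in $k$ and does not divide the index of $R$ in the maximal order of $R\otimes\Q$. For each good $p$ fix a prime $\fp$ of $k$ above it.

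\begin{thm}[Complex multiplication; \cite{ST}, {\cite[Lemma 3.2]{Ba}}]\label{CM}
The field $\kt$ lies in the maximal abelian extension $\kab$ of $k$. For good $p$, some $\alpha_p\in R$ reduces modulo $\fp$ to the Frobenius endomorphism; it has degree $p^{\dim S}$ on each abelian subvariety $S$. If $n=1$, then $A[\alpha_p^\infty]\cong\mu_{p^\infty}$ as modules over an inertia group at $\fp$.
\end{thm}

\section{Finitely many anomalous varieties for a fixed $B$}\label{sec:count}

\begin{propo}\label{count}
Suppose that $\codim V\ge2$ and fix an abelian subvariety $B\neq0$. Let $\mathcal Y$ be the set of maximal $V$-torsion anomalous varieties which are divisors in some torsion coset of $B$. Then $\#\mathcal Y$ is effectively bounded in terms of $\deg V$, $\deg B$ and $A$.
\end{propo}

\begin{proof}
Let $C$ be an irreducible curve cut on $B$ by $\dim B-1$ general hyperplanes. If $Y\in\mathcal Y$ lies in $B+\zeta$ and $z\in B+\zeta$, then $C$ meets $Y-z$, since their intersection number on $B$ is $\deg Y>0$. Hence $Y-C=B+\zeta$.

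For irreducible $X\subseteq V$, we bound the number of $Y\in\mathcal Y$ contained in $X$ in terms of $\deg X$, $\deg B$ and $A$, by induction on $\dim X$. This number is at most one unless $X$ strictly contains a member of $\mathcal Y$, so suppose that it does. The variety $X-C$ has dimension at most $\dim X+1$ and degree $\ll\deg X\deg B$. Let $Z$ be the closure of its torsion points, whose degree is bounded by Theorem \ref{MM}.

By Lemma \ref{maximal}, no component of $Z$ contains $X$. On the other hand, $Z$ contains every $Y\in\mathcal Y$ lying in $X$, because $Y$ lies in the torsion coset $Y-C\subseteq X-C$. So all these $Y$ lie in $X\cap Z$. The components of $X\cap Z$ have dimension less than $\dim X$, and their degrees add up to at most $\deg X\deg Z$. We conclude by induction.
\end{proof}

\section{Bounds for torsion anomalous varieties}\label{sec:main}

\begin{proof}[{\bf Proof of Theorem \ref{main}, assuming Theorem \ref{lower}}]
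Put $\beta=\deg B$ and take $B'$ from Lemma \ref{minkowski}. A component of $V\cap(B'+\zeta)$ strictly containing $Y$ would have codimension at most $g<\codim V$ in $B'+\zeta$, against Lemma \ref{maximal}. So $Y$ is itself a component of $V\cap(B'+\zeta)$, and so are its conjugates over $\kt(V)$. If there are $\nu$ of them, Theorem \ref{bezout} gives
\begin{equation}\label{upper}
\nu\deg Y\ll(\deg V)\beta^{1-1/r},\qquad\nu\,h(Y)\ll M\beta^{1-1/r}.
\end{equation}

Put $d=[\kt(Y):\kt]$ and $\kappa'=\kappa$ if $Y$ is a translate, possibly a point, and put $d=\kappa'=1$ otherwise. In either case $d\le\kappa'\nu$, so $d\deg Y\ll\kappa'M\beta$. As $B+\zeta$ is minimal, $Y$ is not a torsion coset. Theorem \ref{lower} for $Y-\zeta$, together with \eqref{upper}, yields
\[\beta\ll d\,h(Y)\bigl(\log(2d\beta\deg Y)\bigr)^8
\ll\kappa'M\beta^{1-1/r}\bigl(\log(2\kappa'M\beta)\bigr)^8.\]
This forces $\log\beta\ll\log(2\kappa'M)$, and then
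\[\beta^{1/r}\ll\Omega,\qquad\text{where }\Omega=\kappa'M\bigl(\log(2\kappa'M)\bigr)^8.\]
Substituting in \eqref{upper}, we obtain
\[\deg B\ll\Omega^r,\quad h(Y)\ll M\Omega^{r-1},\quad
\deg Y\ll(\deg V)\Omega^{r-1},\quad d\ll\kappa'(\deg V)\Omega^{r-1}.\]
These imply all the bounds in (1), (2) and (3). In particular only finitely many $B$ occur, and Proposition \ref{count} bounds the number of $Y$, hence of cosets $B+\zeta$, for each of them.
\end{proof}

\section{Congruent divisors}\label{sec:disc}

\subsection{A discriminant inequality}

Fix a basis of the invariant vector fields on $A$ which are regular on the abelian scheme over $\mathcal O_k$. For $\partial$ in this basis, differentiating local equations of $\mathcal D$ defines a section $\partial s_D$ of $\mathcal O(\mathcal D)|_{\mathcal D}$. If $D$ is reduced, then on each component of $D$ some $\partial s_D$ is non-zero.

At each embedding $\iota$, use coordinates as in Section \ref{sec:deg}. For $t>0$, let $u_D^t(x)$ be the average of $u_D(x+z)$ against the Gaussian density $(\pi t)^{-n}e^{-|z|^2/t}$ on $\C^n$.

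\begin{lem}\label{heat}
For every effective divisor $D$ on $A$,
\begin{enumerate}[\upshape(a)]
\item $\int_Du_D^t\le0$;
\item $\log\|s_D\|\le u_D^t+O(t\deg D)$ everywhere;
\item $\log\|\partial s_D\|\le u_D^t+\frac12\log(1/t)+O(1+t\deg D)$ on $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\iota$. By the Poincar\'e--Lelong formula, the measure $\omega^{n-1}|_D$ is, as a distribution on $A(\C)$, a positive multiple of the Laplacian $\Delta u_D$ plus a constant. The function $u_D^t$ is smooth of mean zero. So its integral over $D$ is a positive multiple of
\[-\sum_\xi|\xi|^2e^{-\pi^2t|\xi|^2}|\widehat{u_D}(\xi)|^2,\]
where $\xi$ runs over the dual lattice. This proves (a).

Fix $x$. Expressing $s_D$ by a theta function, we can write
\[u_D(x+z)=\log|f(z)|-\tfrac\pi2H_D(z,z)\]
with $f$ entire. The Gaussian average of $\log|f|$ is $u_D^t(x)+\frac\pi2t\tr H_D$, which is $u_D^t(x)+O(t\deg D)$ by \eqref{trace}. By Jensen's inequality, the mean of $\log|f|$ on a circle $\{e^{i\theta}z\}$ is at least $\log|f(0)|=u_D(x)$. Averaging over $z$ gives (b). If $x\in D$, then $f(0)=0$ and the same mean is at least $\log|df_0(z)|$. The Gaussian average of the latter is $\log\|df_0\|+\frac12\log t+O(1)$. Since $\|\partial s_D(x)\|\ll\|df_0\|$, we get (c).
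\end{proof}

We write $D\equiv D'\pmod\fa$ if $\mathcal D$ and $\mathcal D'$ define the same subscheme over $\mathcal O_K/\fa$. The unit ideal is allowed.

\begin{propo}\label{disc}
Let $D_1,\dots,D_N$ be reduced effective divisors of degree $d$ on $A$, no two with a common component, and suppose that $D_i\equiv D_j\pmod{\fa_{ij}}$ for $i\ne j$. Let $w_1,\dots,w_N$ be positive integers with sum $w$. Then
\[\sum_{i\ne j}w_iw_j\,\delta(\fa_{ij})\ll w\sum_iw_ih(D_i)+\log(2wd)\sum_iw_i^2.\]
\end{propo}

\begin{proof}
Apply \eqref{liouville} to $D_j$ and each component $P$ of $D_i$. For $j\ne i$ use the section $s_{D_j}$, which vanishes on $\mathcal P$ modulo $\fa_{ij}$. For $j=i$ use a section $\partial s_{D_i}$ which is non-zero on $P$. Summing over $P$ and using Lemma \ref{heat}(b) and (c), we find
\[\bar L^{n-1}\cdot\bar D_j\cdot\bar D_i+\int_{D_i}u_{D_j}^t\ \ge\
\begin{cases}
d\,\delta(\fa_{ij})-O(td^2)&\text{if }j\ne i,\\
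-\frac d2\log(1/t)-O(d+td^2)&\text{if }j=i.
\end{cases}\]
Multiply by $w_iw_j$ and add. With $F=\sum w_iD_i$, the left side becomes $\bar L^{n-1}\cdot\bar F^2+\int_Fu_F^t$. By \eqref{hodge} and Lemma \ref{heat}(a), this is at most $2wd\,h(F)/\deg A$. Take $t=1/(wd)$, so that $tw^2d^2\le d\sum w_i^2$, and divide by $d$.
\end{proof}

\subsection{Congruences at good primes}

If $p$ is good and $e\ge1$, then $\fp^{1/e}$ is an ideal of $\mathcal O_K$ for large $K$, and $\delta(\fp^{1/e})=\log p/(e[k:\Q])$. Every effective divisor $D$ satisfies
\begin{equation}\label{close}
D+\tau\equiv D\pmod{\fp^{1/p}}\qquad\text{for all }\tau\in\ker\alpha_p.
\end{equation}
Indeed, Frobenius is injective on points over a field, so $\tau$ reduces to $0$ at each place above $\fp$. Modulo $\fp$, the map $\alpha_p$ raises affine coordinates centred at $0$ to the $p$-th power. So the coordinates of $\tau$ are divisible by $\fp^{1/p}$, which proves \eqref{close}.

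Given a degree $d$, we put from now on
\[\ell=\lceil\log d\rceil+\ell_0,\]
where $\ell_0$ is a sufficiently large integer depending only on $A$. The implied constants in the inequalities that determine $\ell_0$ do not depend on it. By Chebotarev's theorem, $[\ell^5,2\ell^5]$ contains $\gg\ell^5/\log\ell$ good primes. A positive integer $q\le d^m$ has $O(\ell)$ prime factors. So we can choose a set $\Sigma(q)$ of exactly $\ell^4$ good primes in $[\ell^5,2\ell^5]$, none dividing $q$.

\begin{cor}\label{cluster}
Let $p\in[\ell^5,2\ell^5]$ be good. Suppose that there are $p\ell$ reduced effective divisors of degree $d$ and of the same height $h_0$, all congruent modulo $\fp^{1/p}$ and no two with a common component. Then $h_0\gg\ell^{-5}$.
\end{cor}

\begin{proof}
With $N=p\ell$ and all weights equal to $1$, Proposition \ref{disc} reads $N^2(\log p)/p\ll N^2h_0+N\ell$, that is, $\log p\ll ph_0+1$. As $\ell_0$ is large, $ph_0\gg1$.
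\end{proof}

\section{Divisors which are not translates}

\begin{propo}\label{bog}
If $D$ is an irreducible divisor of degree $d$ on $A$ and is not a translate, then $h(D)\gg(\log2d)^{-5}$.
\end{propo}

\begin{proof}
The stabiliser $S=\bigcap_{x\in D}(D-x)$ is cut out in $\mathbb P^m$ by forms of degree at most $d$, so it has $q\le d^m$ components. Since $D$ is not a translate, $\dim S\le n-2$. Take $p\in\Sigma(q)$. The group $\ker\alpha_p$ has order $p^n$, and it meets $S$ only inside the identity component, hence in at most $p^{n-2}$ points. So there are at least $p^2\ge p\ell$ distinct divisors $D+\tau$ with $\tau\in\ker\alpha_p$. By \eqref{close}, Corollary \ref{cluster} applies to them.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{lower}, part (i)}]
Put $\beta=\deg B$. The orthogonal projection $\mathrm{pr}\colon\C^n\to T_B$ maps $\Lambda$ into the dual of $\Lambda_B$ for the imaginary part of the Riemann form. The index of $\Lambda_B$ in this dual is $\vol(\Lambda_B)^2$, which divides $\beta^2$. So $\beta^2\mathrm{pr}$ defines a surjective homomorphism $\psi\colon A\to B$, and \eqref{trace} gives $\deg\psi^*Y\ll\beta^3\deg Y$. A component $D$ of $\psi^*Y$ maps onto $Y$, so it is not a translate. By Lemma \ref{mahler} and Proposition \ref{bog},
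\[\frac{h(Y)}{\beta}=\frac{h(\psi^*Y)}{\deg A}\ge\frac{h(D)}{\deg A}
\gg\bigl(\log(2\beta\deg Y)\bigr)^{-5}.\qedhere\]
\end{proof}

\section{Divisors which are translates}\label{sec:tr}

Let $E/k$ be a CM elliptic curve, embedded as a Weierstrass cubic and satisfying the assumptions made on $A$ in Section \ref{sec:deg}. We apply Section \ref{sec:disc} with $E$ in place of $A$.

\begin{propo}\label{leh}
If $Q\in E$ has infinite order and $d=[\kab(Q):\kab]$, then $d\,h(Q)\gg_E(\log2d)^{-8}$.
\end{propo}

\begin{proof}
By an \emph{orbit} we mean a $\Gal(\overline\Q/\kab)$-orbit of $d$ points of $E$, viewed as a reduced divisor. Orbits are permuted by $\Gal(\kab/k)$ and by translation by torsion points, and distinct orbits are disjoint. Let $D$ be the orbit of $Q$, so that $h(D)=d\,h(Q)$. Let $p$ run over $\Sigma(d)$. Since $p\nmid d$,
\begin{equation}\label{free}
\text{no non-zero point of $\ker\alpha_p$ stabilises an orbit.}
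\end{equation}
As $k_\fp=\Q_p$, the local Kronecker--Weber theorem shows that the cyclotomic character identifies the inertia group $I_p\subseteq\Gal(\kab/k)$ at $\fp$ with $\Z_p^\times$.

We first normalise $D$. The subgroup
\[J_p=\{\sigma\in I_p:\ \sigma D=D+\tau\text{ for some }\tau\in E[\alpha_p^\infty]\}\]
is open in $\Z_p^\times$, so it has a topological generator $\sigma\ne1$; write $\sigma D=D+\tau$. By Theorem \ref{CM}, $\sigma-1$ is surjective on $E[\alpha_p^\infty]$. Choose $\xi$ in this group with $\sigma\xi-\xi=-\tau$. Then $J_p$ fixes $D+\xi$. Replacing $Q$ by $Q+\xi$ does not change $d$, $h(D)$ or $J_p$, and $\xi$ is fixed by $I_{p'}$ for $p'\ne p$, by good reduction. So we may assume, for all $p\in\Sigma(d)$ at once, that $J_p$ is the stabiliser of $D$ in $I_p$. Then $e_p=[I_p:J_p]$ is the ramification index of $\fp$ in the abelian extension $k(D)/k$.

\smallskip
\emph{Suppose that $e_p\ge\ell$ for some $p$.} We claim that at least $\ell$ conjugates $\sigma D$, with $\sigma\in I_p$, are congruent to $D$ modulo $\fp^{1/p}$. Let $a\ge1$ be minimal with $1+p^a\Z_p\subseteq J_p$. If $a=1$, then $e_p<p$. Inertia acts trivially on the integers of $k(D)$ modulo $\fp^{1/e_p}$, so all $e_p$ conjugates qualify. If $a\ge2$, the completions of $k(D)$ above $\fp$ lie in $\Q_p^{\mathrm{nr}}(\mu_{p^a})$. The group $1+p^{a-1}\Z_p$ acts trivially on the integers $\Z_p^{\mathrm{nr}}[\mu_{p^a}]$ modulo $p^{1/(p-1)}$, and it provides $p$ distinct conjugates. This proves the claim.

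Translate these conjugates by the $p$ points of $\ker\alpha_p$. If $\sigma D+\tau=\sigma'D+\tau'$, then $\sigma^{-1}\sigma'\in J_p$; hence $\sigma D=\sigma'D$, and $\tau=\tau'$ by \eqref{free}. We thus obtain $p\ell$ distinct orbits, all congruent by \eqref{close}. Corollary \ref{cluster} gives $h(D)\gg\ell^{-5}$.

\smallskip
\emph{Suppose that $e_p<\ell$ for all $p$.} Choose a Frobenius element $\sigma_p\in\Gal(\kab/k)$ at $\fp$ and put $D_p=\sigma_p^{-1}\alpha_p(D)$. By \eqref{free}, $\alpha_p$ is injective on $D$, so $D_p$ is an orbit, of height $p\,h(D)$. Since $h(D)>0$, the orbits $D$ and $D_p$ are all distinct. They are defined over $k(D)$. At each prime of $k(D)$ above $\fp$, the divisors $D$ and $D_p$ have the same reduction, because $\alpha_p$ and $\sigma_p$ both induce Frobenius. This means that $D_p\equiv D\pmod{\fp^{1/e_p}}$.

Give $D$ the weight $\ell^2$, and each of the $\ell^4$ divisors $D_p$ the weight $1$. Proposition \ref{disc} yields
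\[\ell^2\cdot\ell^4\cdot\frac{\log\ell}{\ell}\ll\ell^4\cdot\ell^9h(D)+\ell\cdot\ell^4,\]
that is, $\log\ell\ll\ell^8h(D)+1$. As $\ell_0$ is large, $h(D)\gg\ell^{-8}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{lower}, part (ii)}]
Let $Y$ be a coset of $S\subset B$. The ring $R$ acts on the elliptic curve $B/S$ through its image in one of the fields $F_i$, which is then imaginary quadratic. By the finiteness of class numbers of orders, $B/S$ is isomorphic to a curve $E$ from a finite list depending only on $A$. Enlarging $k$ once more, we may assume that Proposition \ref{leh} applies to every curve in the list.

Let $\phi\colon B\to E$ be a surjection with kernel $S$. It is defined over $\kab$, because all torsion points of $B$ and $E$ are. Hence $Y=\phi^*Q$ for a point $Q$ of degree at most $d$ over $\kab$. This point has infinite order, as $Y$ is not a torsion coset. By Lemma \ref{mahler} and Proposition \ref{leh},
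\[\frac{h(Y)}{\deg B}=\frac{h(Q)}{\deg E}\gg\frac1{d(\log2d)^8}.\qedhere\]
\end{proof}

\end{document}
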